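# Counterexamples to the product formula conjecture for Bessel functions of root systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We disprove the conjecture that the Bessel functions of a root system with nonnegative multiplicities have a positive product formula. It fails for $B_n$, $n\ge3$, and for $F_4$, on an explicit open set of parameters. In type $B$ of large rank it fails near the origin along every ray of positive multiplicities whose ratio is not a multiple of $1/2$. The corresponding conjectures for Heckman–Opdam functions and for rectangular $\beta$-addition are therefore false, and stochastic Bäcklund transformations between Calogero–Moser systems need not exist. In the other direction, we prove the product formula for all root systems and all multiplicities when one argument is far enough from the walls.

## 1. Introduction

Let $R$ be a reduced root system in a Euclidean space $V$, not necessarily spanning it. Let $W$ be its reflection group, $R_+$ a positive system, $C$ the closed chamber, and $k_\alpha\ge0$ a $W$-invariant multiplicity. Write $\alpha(x)=\langle\alpha,x\rangle$. The Bessel function $J(x,\lambda)$ is the symmetrized Dunkl kernel. The function $\psi_\lambda=J(\cdot,\lambda)\prod_{\alpha>0}\alpha^{k_\alpha}$ is an eigenfunction of the Calogero–Moser Hamiltonian
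$$\tfrac12\nabla^2-\sum_{\alpha>0}\frac{k_\alpha(k_\alpha-1)|\alpha|^2}{2\alpha(x)^2}.$$

O'Connell [O] showed in rank one how to add noise to a Bäcklund transformation so that it turns Brownian motion with drift $\lambda$ into the diffusion with generator $\frac12\nabla^2+\nabla\log\psi_\lambda\cdot\nabla$. His construction rests on a *positive* kernel function intertwining two Hamiltonians. In higher rank one must first ask which such kernels are positive. For the kernel that intertwines the system with itself, this is a long-standing conjecture.

**Conjecture** (Rösler [R2]). For all $x,y\in V$ there is a probability measure $\mu_{x,y}$ on $V$ such that
$$J(x,\lambda)J(y,\lambda)=\int J(z,\lambda)\,\mu_{x,y}(dz)\qquad(\lambda\in iV).\tag{1.1}$$

### Previous results

In type $B_n$, write $\kappa$ for the multiplicity of $\pm e_i$ and $k$ for that of $\pm e_i\pm e_j$. The main known cases of the conjecture are:

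- rank one, and the multiplicities of symmetric spaces;
- $k_\alpha\equiv1$ for every reflection group (Biane, Bougerol and O'Connell [BBO2]);
- type $B_n$ with $k\in\{\frac12,1,2\}$ and $\kappa>nk-\frac12$ (Rösler [R3]).

Rösler [R2] proved a weaker, spherically averaged formula for all parameters. The kernel intertwining the system with free motion is always positive. This is due to Rösler [R1] in the rational case and to McSwiggen and Sahi [MS] in the hyperbolic case. Rösler and Voit [RV2] disproved a different conjecture, about kernels that change the multiplicity. The product formula is recorded as open in [RV3] and, in 2026, in [X].

### New results

Put
$$\begin{aligned}Q(\kappa,k)={}&64\kappa^5+16(16-k)\kappa^4+4(27k^2+11k+80)\kappa^3+4(-5k^3+48k^2+33k+32)\kappa^2\\&+k(35k^3+88k^2+217k+132)\kappa-8k^2(1-k^2).\end{aligned}$$

**Theorem 1.** Let $\kappa,k>0$ and $Q(\kappa,k)<0$. This holds in particular if
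$$0<k<1,\qquad 0<\kappa\le k(1-k)/30 .$$
Then the conjecture is false for $B_n$ for every $n\ge3$. It is also false for $F_4$ with multiplicities $\kappa,k$ in either order. For $B_3$, (1.1) fails at $x=(a,a,a)$, $y=(1,1,1)$ for all sufficiently small $a>0$.

The failure is not confined to small ratios $\kappa/k$.

**Theorem 2.** Let $s>0$ with $2s\notin\mathbb N$. There are $n_0=n_0(s)$ and $k_0=k_0(s)>0$ such that the conjecture is false for $B_n$ whenever $n\ge n_0$, $0<k<k_0$ and $\kappa=sk$.

On the other hand, the formula can fail only near the walls.

**Theorem 3.** For every $R$ and all $k_\alpha\ge0$, (1.1) holds whenever $y+Wx\subset C$.

In type $A$, Theorem 3 says that the $\beta$-sum of two spectra [GM] is a probability measure, for every $\beta>0$, if the diameter of one spectrum is at most the smallest gap of the other.

To state the consequence for Bäcklund transformations, let $\mathbb P_0$ be the law of the radial Dunkl process $(X_t)_{t\le1}$ started at $0$. The law of the process with drift $\lambda$ is given by $d\mathbb P_\lambda=e^{-|\lambda|^2/2}J(X_1,\lambda)\,d\mathbb P_0$. Let $\mathbb P'_\lambda$ be the corresponding laws for a parabolic subgroup $W'$ acting on $V$.

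Call a Markov kernel on path space a *stochastic Bäcklund transformation from $W'$ to $W$* if it maps $\mathbb P'_\lambda$ to $\mathbb P_\lambda$ for every $\lambda\in V$. This retains only one feature of the constructions in [O], namely that the mechanism does not involve $\lambda$. For $k_\alpha\equiv1$, the Pitman transforms of [BBO1, BBO2] provide such a map for every $W'$.

**Corollary 4.**

(a) The Rösler–Voit conjecture [RV1] of a positive product formula for Heckman–Opdam hypergeometric functions is false for the parameters of Theorems 1 and 2.

(b) Rectangular $\beta$-addition [X] of singular values of $n\times n$ matrices is not positive if $n\ge3$ and $1<\beta\le1.016$.

(c) There is no stochastic Bäcklund transformation from $S_n$ to $W(B_n)$ in the setting of Theorem 1 with $n=3$, or of Theorem 2 with $n=n_0$.

We do not settle the conjecture in rank two, or for systems with a single multiplicity such as type $A$.

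The proof of Theorems 1 and 2 begins with two degenerations. They show that (1.1) would make an explicit functional on polynomials positive (§3). We then find nonnegative polynomials on which this functional is negative (§§4–5).

## 2. Preliminaries

The following standard facts can be found in [RV3]. The Dunkl operators
$$T_\xi=\partial_\xi+\sum_{\alpha>0}k_\alpha\frac{\alpha(\xi)}{\alpha(x)}(1-s_\alpha)$$
commute. The Dunkl kernel $E(x,\lambda)$ is entire, symmetric in its arguments, and positive for real arguments. It satisfies $|E(x,\lambda)|\le e^{|x||\lambda|}$ and
$$T_\xi E(\cdot,\lambda)=\langle\xi,\lambda\rangle E(\cdot,\lambda),\quad E(0,\lambda)=1,\quad E(wx,w\lambda)=E(x,\lambda),\quad E(ax,\lambda)=E(x,a\lambda).$$
By definition $J(x,\lambda)=|W|^{-1}\sum_wE(wx,\lambda)$. By [R1],
$$J(x,\lambda)=\int e^{\langle u,\lambda\rangle}\nu_x(du)$$
for a probability measure $\nu_x$ on $\operatorname{conv}(Wx)$. The map $x\mapsto\nu_x$ is weakly continuous. It commutes with multiplication by real scalars and with translation by $W$-fixed vectors.

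Let $J_d$ be the part of $J$ of degree $d$ in each argument. The polynomials $J_d(\cdot,\lambda)$ span the homogeneous invariants of degree $d$. For a homogeneous invariant $p$ of degree $a$,
$$p(T)J_d(\cdot,\lambda)=p(\lambda)J_{d-a}(\cdot,\lambda).\tag{2.1}$$
Along rays, the functions $f_\xi(t)=E(t\xi,\lambda)$ satisfy
$$f_\xi'=\langle\xi,\lambda\rangle f_\xi+\frac1t\sum_{\alpha>0}k_\alpha(f_{s_\alpha\xi}-f_\xi).\tag{2.2}$$
Put $\gamma=\sum_{\alpha>0}k_\alpha$.

Let $\mathcal M$ be the set of mixtures $m=\int\nu_z\,\sigma(dz)$, where $\sigma$ is a probability measure. We may take $\sigma$ to be $W$-invariant, or to be carried by $C$.

**Lemma 2.1.** Let $m=\int\nu_z\,\sigma(dz)$ with $\sigma$ invariant.

(a) The measure $\sigma$ is carried by $\operatorname{supp}m$.

(b) If $g(\lambda)=\int e^{\langle u,\lambda\rangle}m(du)$ is finite near $0$, then $\int P\,d\sigma=(P(T)g)(0)$ for every polynomial $P$.

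(c) The set $\mathcal M$ is closed under weak limits and multiplication of the variable by real scalars. It is also closed under translation and exponential tilting by $W$-fixed vectors.

*Proof.* By (2.2), $f_z'\ge(\langle z,\lambda\rangle-\gamma/t)f_z$. Hence $J(z,tz)\ge c\,t^{-\gamma}e^{t|z|^2}$ for $t\ge1$, with $c>0$. Since $\nu_z$ is carried by the ball of radius $|z|$, this forces $z\in\operatorname{supp}\nu_z$. Part (a) follows.

The function $z\mapsto\nu_z\{|u|>1/2\}$ is positive and lower semicontinuous on the unit sphere, so it is bounded below there. By scaling,
$$\sigma\{|z|>2r\}\le \mathrm{const}\cdot m\{|u|>r\}.$$
Thus tightness and the existence of an exponential moment pass from $m$ to $\sigma$. The first gives weak closedness. The second lets us apply $P(T)$ under the integral in $g(\lambda)=\int E(z,\lambda)\sigma(dz)$, which gives (b).

Finally, if $\lambda_0$ is $W$-fixed, then $\langle u,\lambda_0\rangle=\langle z,\lambda_0\rangle$ on $\operatorname{supp}\nu_z$, so tilting $m$ amounts to tilting $\sigma$. The remaining statements follow from the properties of $x\mapsto\nu_x$. ∎

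By Fourier uniqueness, (1.1) is equivalent to $\nu_x*\nu_y\in\mathcal M$. In that case $\mu_{x,y}$ is carried by the ball of radius $|x|+|y|$. Comparing homogeneous parts and using (2.1), we see that a compactly supported $\mu_{x,y}$ satisfies (1.1) if and only if
$$\int P\,d\mu_{x,y}=\sum_{a\ge0}\big(J_a(x,T)P\big)(y)\quad\text{for all invariant polynomials }P.\tag{2.3}$$
The sum is finite.

## 3. A necessary condition

Fix $v\in C$, with stabilizer $W'$ and subsystem $R'=\{\alpha:\alpha(v)=0\}$. The symbols $J',T',\nu',\mathcal M'$ refer to $R'$ in the same space $V$, with the restricted multiplicities.

**Lemma 3.1.** If (1.1) holds at $(\varepsilon v,v)$ along a sequence $\varepsilon\downarrow0$, then $\nu_v\in\mathcal M'$.

*Proof.* Suppose a polynomial $F$ vanishes to order at least $d$ at each point of $Wv$, and that $F(v+u)=P(u)+O(|u|^{d+1})$ with $P$ homogeneous of degree $d$. At a point of the orbit, the divided difference for $\alpha$ can lower the order of vanishing only if $\alpha$ vanishes there. So $T_\xi F$ vanishes to order at least $d-1$ on the orbit, and its term of degree $d-1$ at $v$ is $T'_\xi P$. If $F$ is invariant, iterating this in (2.3) gives
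$$\int F\,d\mu_{\varepsilon v,v}=\varepsilon^dJ_d(v,T')P+O(\varepsilon^{d+1}).\tag{3.1}$$

Take $\mu_{\varepsilon v,v}$ on $C$, and let $\sigma_\varepsilon$ be its image under $z\mapsto(z-v)/\varepsilon$. For $z\in C$ the nearest point of $Wv$ is $v$. Hence $|z-v|^2\le\mathrm{const}\cdot\rho(z)$, where $\rho(z)=\prod_{\xi\in Wv}|z-\xi|^2$. Applying (3.1) to powers of $\rho$ shows that every moment of $\sigma_\varepsilon$ stays bounded. Along a subsequence, $\sigma_\varepsilon$ converges with all its moments to a probability measure $\sigma$.

Let $P$ be a homogeneous $W'$-invariant of degree $d$. Choose a polynomial whose Taylor expansion through degree $d$ is $P(\cdot-v)$ at $v$ and is zero at the other points of $Wv$. Summing its $W$-translates and dividing by $|W'|$ gives an invariant $F$ as above. The supports of the $\mu_{\varepsilon v,v}$ are uniformly bounded, so (3.1) and the moment bounds give
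$$\int P\,d\sigma=J_d(v,T')P .$$
Taking $P=J'_d(\cdot,\lambda)$ and using (2.1) for $R'$, we get $\int J'_d(z,\lambda)\sigma(dz)=J_d(v,\lambda)$. Thus $\int\nu'_z\,\sigma(dz)$ has the same moments as the compactly supported measure $\nu_v$. The two measures are therefore equal. ∎

Next we magnify $\nu_v$ at the vertex $v$ of its support. Let $\Gamma_\alpha$ be independent standard gamma variables with shapes $k_\alpha$.

**Lemma 3.2.** Suppose $\nu_v\in\mathcal M'$, and let $\lambda_0\in C$ have stabilizer $W'$. Then the law of
$$\sum_{\alpha\in R_+\setminus R'}\Gamma_\alpha\,\frac{\alpha}{\alpha(\lambda_0)}$$
belongs to $\mathcal M'$.

*Proof.* For $\xi\in Wv$, the vector $v-\xi$ is a nonnegative combination of simple roots, so $\langle v-\xi,\lambda_0\rangle\ge0$. Equality forces $v-\xi\in\operatorname{span}R'\subset v^\perp$, and then $\xi=v$ because $|\xi|=|v|$. Hence there is a closed ball $U$ about $\lambda_0$ on which $\langle v-\xi,\lambda\rangle\ge\delta>0$ for all $\xi\ne v$.

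For $\lambda\in U$ put $r=\sum_{\xi\in Wv,\,\xi\ne v}f_\xi/f_v$. The reflection terms in (2.2) sum to zero over the orbit. It follows that
$$r'\le-\delta r+\gamma(1+r)/t .$$
So $r\to0$ as $t\to\infty$, uniformly on $U$.

The eigenvalue equation in the variable $\lambda$ reads
$$\nabla_\lambda\log f_v=tv-\sum_{\alpha\in R_+\setminus R'}k_\alpha\frac{\alpha}{\alpha(\lambda)}\Big(1-\frac{f_{s_\alpha v}}{f_v}\Big).$$
Also $J(tv,\lambda)=f_v(1+r)/|Wv|$. Integrating in $\lambda$, we obtain for small $\eta$
$$e^{t\langle v,\eta\rangle}\frac{J(tv,\lambda_0-\eta)}{J(tv,\lambda_0)}\longrightarrow\prod_{\alpha\in R_+\setminus R'}\Big(1-\frac{\alpha(\eta)}{\alpha(\lambda_0)}\Big)^{-k_\alpha}.$$
The left side is the Laplace transform of a measure obtained from $\nu_v$ by scaling, tilting and translation. That measure lies in $\mathcal M'$ by Lemma 2.1(c). The right side is the Laplace transform of the stated law, and $\mathcal M'$ is weakly closed. ∎

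From here to the end of §5, $T_1,\dots,T_n$ are the Dunkl operators of $S_n$ on $\mathbb R^n$ with multiplicity $k$. Put $\mathbf 1=(1,\dots,1)$ and
$$h(\lambda)=\prod_i\lambda_i^{-\kappa}\prod_{i<j}\Big(\frac{\lambda_i+\lambda_j}2\Big)^{-k},\qquad \mathcal L_n[P]=\big(P(-T)h\big)(\mathbf 1).$$
For a fixed polynomial $P$, the number $\mathcal L_n[P]$ is a polynomial in $(\kappa,k)$.

**Proposition 3.3.** Suppose one of the following holds.

(i) The conjecture holds for a system $R$ having a parabolic subsystem $B_n$ with multiplicities $(\kappa,k)$.

(ii) $R=B_n$ and $\nu_{\mathbf 1}\in\mathcal M'$, where $W'=S_n$.

Then $\mathcal L_n[P]\ge0$ for every polynomial $P$ that is nonnegative on $[0,\infty)^n$.

*Proof.* In both cases $\nu_v\in\mathcal M'$ for some $v\in C$ with stabilizer $S_n$. In case (i) this is Lemma 3.1.

Choose $v_0\in C$ with stabilizer $W(B_n)$. Apply Lemma 3.2 with $\lambda_0=\mathbf 1+tv_0$ and let $t\to\infty$. The roots outside $B_n$ drop out. Hence $\mathcal M'$ contains the law of
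$$\sum_i\Gamma_{e_i}e_i+\tfrac12\sum_{i<j}\Gamma_{e_i+e_j}(e_i+e_j).$$
This law is carried by $[0,\infty)^n$ and has Laplace transform $h(\mathbf 1-\eta)$. By Lemma 2.1, $\mathcal L_n$ is integration against a probability measure on $[0,\infty)^n$. ∎

Root lengths play no role in this argument, so it also applies to a subsystem $C_n$.

## 4. Rank three: proof of Theorem 1

Let $\Delta(z)=\prod_{i<j}(z_i-z_j)$.

**Proposition 4.1.**
$$\mathcal L_3[z_1z_2z_3\,\Delta^2]=\tfrac3{32}(2k+1)(3k+1)(3k+2)\,\kappa\,Q(\kappa,k).$$

*Proof.* **Step 1: the factor $z_1z_2z_3$.** Put $x_i=1/\lambda_i$, $y_1=1/(\lambda_2+\lambda_3)$ and cyclically, and $Y=y_1+y_2+y_3$. Then $-T_ih=a_ih$, where $a_1=\kappa x_1+k(y_2+y_3)$ and cyclically. Next, $T_2T_3h=b_1h$ with
$$b_1=a_2a_3-\partial_2a_3-k\frac{a_3-a_2}{\lambda_2-\lambda_3}=\kappa^2x_2x_3+\kappa k(x_2y_2+x_3y_3)+k^2y_1Y+ky_1^2 .$$
Define $b_2,b_3$ cyclically. Then
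$$\frac{b_1-b_2}{\lambda_1-\lambda_2}=\kappa^2x_1x_2x_3+y_1y_2\big(\kappa k\lambda_3x_1x_2+k^2Y+k(y_1+y_2)\big).$$
Substitute this in
$$-\frac{T_1(b_1h)}h=a_1b_1-\partial_1b_1-k\sum_{j=2,3}\frac{b_1-b_j}{\lambda_1-\lambda_j},$$
and use $y_1(x_2+x_3)=x_2x_3$ and its permutations. The terms in $\kappa^2k$, $k^2$ and $k^3$ cancel, leaving
$$-T_1T_2T_3h=\kappa G,\qquad G=h\Big(\kappa^2x_1x_2x_3+k(k+1)\sum_ix_iy_i^2+4k^2y_1y_2y_3\Big).$$

**Step 2: the factor $\Delta^2$.** The number $(\Delta(T)^2G)(\mathbf 1)$ depends only on the restriction of $G(\mathbf 1+\eta)$ to the plane $\sum\eta_i=0$. On that plane $G$ is a power series in $p=|\eta|^2/2$ and $q=\eta_1\eta_2\eta_3$, and $\Delta^2=4p^3-27q^2$.

We use Dunkl's symmetric pairing $[f,g]=(f(T)g)(0)$ on the plane. From $p(T)p^j=j(j+3k)p^{j-1}$ we get $[p^3,p^3]=6(3k+1)_3$, where $(a)_j$ is the rising factorial. If $p(T)H=0$, then $[H,H]=\mathbb EH^2$ for the probability measure proportional to $|\Delta|^{2k}e^{-p}d\eta$ ([D]; see [RV3, §2.3]).

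Under this measure $p$ and $b=\Delta^2/(4p^3)$ are independent, with laws $\mathrm{Gamma}(3k+1)$ and $\mathrm{Beta}(k+\frac12,\frac12)$. The invariants of degree six split orthogonally into $\mathbb Rp^3$ and a harmonic line. So the harmonic part of $\Delta^2$ is $4p^3(b-\mathbb Eb)$. Therefore
$$[\Delta^2,p^3]=24\,\mathbb Eb\,(3k+1)_3=36(2k+1)(3k+1)(3k+2),$$
$$[\Delta^2,\Delta^2]=96(\mathbb Eb)^2(3k+1)_3+16(3k+1)_6\operatorname{Var}b=(9k+22)[\Delta^2,p^3].$$
It follows that $[\Delta^2,q^2]=-\frac{k+2}3[\Delta^2,p^3]$. Writing $G_{p^3}$ and $G_{q^2}$ for the coefficients of $p^3$ and $q^2$ in $G$,
$$(\Delta(T)^2G)(\mathbf 1)=12(2k+1)(3k+1)(3k+2)\big(3G_{p^3}-(k+2)G_{q^2}\big).\tag{4.1}$$

**Step 3: the two coefficients.** For $q=0$ and $p=4u$,
$$4G=(1-4u)^{-\kappa}(1-u)^{-k}\Big[\frac{4\kappa^2}{1-4u}+k(k+1)\Big(1+\frac{2(1-3u)}{(1-4u)(1-u)^2}\Big)+\frac{2k^2}{1-u}\Big].$$
The first four Taylor coefficients of the bracket are
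$$4\kappa^2+5k^2+3k,\quad16\kappa^2+8k^2+6k,\quad64\kappa^2+20k^2+18k,\quad256\kappa^2+64k^2+62k .$$
For $p=0$ and $q=8u$,
$$4G=(1+8u)^{-\kappa}(1-u)^{-k}\Big[\frac{4\kappa^2}{1+8u}+\frac{3k(k+1)(1+2u)^2}{(1+8u)(1-u)^2}+\frac{2k^2}{1-u}\Big].$$
The first three coefficients of this bracket are
$$4\kappa^2+5k^2+3k,\quad-32\kappa^2-4k^2-6k,\quad256\kappa^2+95k^2+93k .$$
The coefficient of $u^3$ in the first series is $256G_{p^3}$. The coefficient of $u^2$ in the second is $256G_{q^2}$. Multiplying out gives
$$256\big(3G_{p^3}-(k+2)G_{q^2}\big)=2Q(\kappa,k).$$
Together with (4.1) and Step 1, this proves the formula. ∎

As a check, at $(\kappa,k)=(1,1)$ the functional $\mathcal L_3$ has density proportional to $|\Delta|e^{-\sum z_i}$, by (5.1) below. The Laguerre–Selberg integral then gives $9450$, and so does the proposition.

*Proof of Theorem 1.* The polynomial $z_1z_2z_3\Delta^2$ is nonnegative on the orthant. The systems $B_n$ with $n\ge3$ contain $B_3$ as a parabolic subsystem, and $F_4$ contains both $B_3$ and $C_3$. So Propositions 3.3(i) and 4.1 disprove the conjecture in these cases. The statement about $x=(a,a,a)$ follows from Lemma 3.1 and Proposition 3.3(ii).

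Finally let $0<k<1$ and $0<\kappa\le k(1-k)/30$. The terms of $Q$ of degree at least two in $\kappa$ total at most $460\kappa^2$. Hence
$$\frac{Q}{k^2(1-k)}\le\frac{35k^3+88k^2-23k-108}{30}+\frac{460(1-k)}{900}\le\frac{100k-108}{30}+(1-k)<0 .\qquad∎$$

## 5. Large rank: proof of Theorem 2

Let $(\phi_B)$ be a family of numbers indexed by the subsets of a finite set, with $\phi_\emptyset=1$. Define its power $\phi^{(s)}$ by
$$\sum_B\phi_B^{(s)}X^B\equiv\Big(\sum_B\phi_BX^B\Big)^s\pmod{X_1^2,X_2^2,\dots},\qquad X^B=\prod_{i\in B}X_i .$$
If $c_B$ are the coefficients of the logarithm, then $\phi_S^{(s)}=\sum_\pi s^{|\pi|}\prod_{B\in\pi}c_B$, summed over set partitions $\pi$ of $S$.

We show that the leading term of $\mathcal L_n$ as $k\to0$ is a power of this kind. We then show that this power takes negative values.

### 5.1. The limit $k\to0$

Let $D=z_1\cdots z_n\Delta(z)$. Let $f$ be the symmetric function given for $z_1>\dots>z_n>0$ by
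$$f(z)=e^{-\sum z_i}\prod_{i<j}(z_i-z_j)^{(-1)^{j-i}}\prod_{n-i\text{ even}}z_i^{-1}.$$
Note that $|Df|$ is bounded by a polynomial times $e^{-\sum z_i}$. For a finite index set $B$, write $\mathcal L_B$, $D_B$, $f_B$ for these objects in the variables $(z_i)_{i\in B}$. Let $\mathcal I_B$ be the ideal generated by $D_B$.

**Lemma 5.1.** Let $P$ be divisible by $D$. If $\kappa=0$, then $\mathcal L_n[P]=0$. If $\kappa=k$, then $k^{-n}\mathcal L_n[P]\to\int_{\mathbb R_+^n}Pf\,dz$ as $k\to0$.

*Proof.* Let $P_\mu$ be the Jack polynomials with parameter $1/k$. They have nonnegative coefficients. The Jack case of Macdonald's Littlewood identity [Ma, VI.7, Example 4] is
$$\sum_\mu b_\mu P_\mu(x)=\prod_i(1-x_i)^{-k}\prod_{i<j}(1-x_ix_j)^{-k},\qquad b_\mu=\prod\frac{a+k(l+1)}{a+1+kl}.$$
Here the last product runs over the boxes of $\mu$ with even leg length $l$, and $a$ is the arm length. If the sum is restricted to $\mu$ with all columns of even length, the factor $\prod_i(1-x_i)^{-k}$ is omitted.

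Put $\varphi_l(d)=\Gamma(d+k(l+1))/\Gamma(d+1+kl)$ and $\mu_{n+1}=0$. Grouping the boxes, and using the evaluation formula [Ma, VI.10], we have
$$b_\mu=\prod_{\substack{i\le j\le n\\ j-i\text{ even}}}\frac{\varphi_{j-i}(\mu_i-\mu_{j+1})}{\varphi_{j-i}(\mu_i-\mu_j)},\qquad P_\mu(\mathbf 1)=\prod_{i<j}\frac{(k(j-i+1))_{\mu_i-\mu_j}}{(k(j-i))_{\mu_i-\mu_j}} .$$
Now $\varphi_l(d)\sim d^{k-1}$ and $\varphi_0(0)=\Gamma(k)$. So, as all the gaps $\mu_i-\mu_{i+1}$ grow,
$$b_\mu P_\mu(\mathbf 1)\sim\prod_{j=1}^n\frac1{\Gamma(jk)}\prod_{\substack{i<j\le n\\ j-i\text{ odd}}}(\mu_i-\mu_j)^{2k-1}\prod_{\substack{i<j\le n\\ j-i\text{ even}}}(\mu_i-\mu_j)\prod_{n-i\text{ even}}\mu_i^{k-1}.$$
Adding $1$ to each base gives an upper bound for all $\mu$, up to a constant.

Take $k\ge1$ and $x_i=e^{-\varepsilon\lambda_i}$ with $\lambda_i>0$. The ratio $P_\mu(x)/P_\mu(\mathbf 1)$ is at most $e^{-\varepsilon|\mu|\min\lambda_i}$. As $\varepsilon\to0$ and $\varepsilon\mu\to z$, it tends to the type $A$ Bessel function $J(-z,\lambda)$ [OO, §4].

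Multiply the Littlewood identity by $\varepsilon^{kn(n+1)/2}$. The left side becomes a dominated Riemann sum. Its limit expresses $h$, for $\kappa=k$, as an integral of $J(-z,\lambda)$. Symmetrizing in $z$ and applying $P(-T)$ at $\mathbf 1$ gives
$$\mathcal L_n[P]=\frac{2^{kn(n-1)/2}}{n!\prod_{j=1}^n\Gamma(jk)}\int_{\mathbb R_+^n}Pf\,\omega^k\,dz,\tag{5.1}$$
where, in decreasing coordinates, $\omega=\prod_{i<j,\ j-i\text{ odd}}(z_i-z_j)^2\prod_{n-i\text{ even}}z_i$. Both sides are analytic for $\operatorname{Re}k>0$, so (5.1) holds for all $k>0$. The prefactor is asymptotic to $k^n$, which proves the second claim.

For the first claim use the restricted identity, multiplied by $\varepsilon^{kn(n-1)/2}$. Now $\mu_1=\mu_2$, $\mu_3=\mu_4,\dots$, with $\mu_{n+1}=0$. There are $\lfloor n/2\rfloor$ free parameters, and the weight has degree $kn(n-1)/2-\lfloor n/2\rfloor$. The same limit represents $\mathcal L_n$, for $\kappa=0$ and $k\ge1$, by a measure on $\{D=0\}$. So $\mathcal L_n[P]=0$ for $k\ge1$, and hence for all $k$. ∎

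**Lemma 5.2.** If $\kappa=sk$ and $P\in\mathcal I_S$, then $k^{-|S|}\mathcal L_S[P]\to\int Pf_S^{(s)}dz$ as $k\to0$.

*Proof.* Define functionals $K_B$ recursively by
$$\mathcal L_S=\sum_\pi\bigotimes_{B\in\pi}K_B .\tag{5.2}$$
We first show that $K_S[P]$ is divisible by $k^{|S|-1}$.

Give each pair $\{i,j\}$ its own coupling $k_{ij}$, both in $h$ and in the $T_i$. Define $\mathcal L_S$ on monomials by applying the $T_i$ in a fixed order of the indices. The values are polynomials in $\kappa$ and the $k_{ij}$. If the couplings between the blocks of a partition vanish, then $\mathcal L_S$ factors over those blocks. Hence (5.2) holds with $K_S$ equal to the sum of the terms of $\mathcal L_S$ whose couplings form a connected graph on $S$. Such a term contains at least $|S|-1$ couplings. Setting $k_{ij}=k$ gives the divisibility.

By Möbius inversion, $K_S$ is an integer combination of the products $\bigotimes_{B\in\pi}\mathcal L_B$. Also $\mathcal I_S\subset\bigotimes_{B\in\pi}\mathcal I_B$. So Lemma 5.1 shows that $K_S[P]$ vanishes at $\kappa=0$. Therefore
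$$K_S[P]=\kappa k^{|S|-1}r_P(\kappa,k)$$
for a polynomial $r_P$. Lemma 5.1 at $\kappa=k$ identifies $r_P(0,0)=\int Pc_S\,dz$, where $(c_B)$ is the logarithm of $(f_B)$.

For $\kappa=sk$ we get $k^{-|S|}K_S[P]\to s\int Pc_S\,dz$. Insert this, for every block, in (5.2). ∎

### 5.2. The limiting density takes negative values

**Proposition 5.3.** If $s>0$ and $2s\notin\mathbb N$, then $f_S^{(s)}(z)<0$ for some $S$ and some $z$ with distinct positive coordinates.

*Proof.* **Step 1: clustered points.** Let $\zeta_j$ be distinct reals. Put $g_B=0$ if $|B|$ is odd. If $|B|$ is even, number the points of $B$ increasingly and put $g_B=\prod_{i<j}(\zeta_j-\zeta_i)^{(-1)^{j-i}}$.

Since $\sum_{i<j\le m}(-1)^{j-i}=-\lfloor m/2\rfloor$, we have $e^{|B|}\delta^{|B|/2}f_B(\mathbf 1+\delta\zeta)\to g_B$ as $\delta\downarrow0$. The same limit relates $f^{(s)}$ to $g^{(s)}$. It therefore suffices to find a negative $g_S^{(s)}$.

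We look for $S$ inside $\{1,\dots,N\}$, with $N$ large and even, and
$$\zeta_j=-\cot\theta_j,\qquad\theta_j=\pi(j-\tfrac12)/N .$$

**Step 2: a square root.** Define skew-symmetric $N\times N$ matrices by
$$A_{ij}=\frac1{N\sin(\theta_j-\theta_i)}=\frac{d_id_j}{\zeta_j-\zeta_i},\qquad F_{ij}=\frac{\operatorname{sgn}(j-i)}N\qquad(i\ne j),$$
where $d_j=1/(\sqrt N\sin\theta_j)>0$. Put
$$Z_X(w)=\sum_{|B|\text{ even}}\operatorname{Pf}(A_B)\,X^B(w/N)^{|B|/2}.$$
If $|S|=2p$ and the elements of $S$ are renumbered $1,\dots,2p$, then
$$\sum_{B\subset S}\operatorname{Pf}(A_B)\operatorname{Pf}(A_{S\setminus B})=\operatorname{Pf}\big[(1-(-1)^{i+j})A_{ij}\big]=2^pg_S\prod_{j\in S}d_j .$$
The first equality is the expansion of the Pfaffian of a sum. The second is Cauchy's determinant between the odd and even points.

Put $\tau=2s$ and $c_p(X)=[w^p]Z_X(w)^\tau$. This polynomial is homogeneous of degree $2p$ in $X$. Since $Z_X^\tau=(Z_X^2)^s$, its coefficient of $X^S$ is a positive multiple of $g_S^{(s)}$.

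Now let the $X_j$ be independent copies of $2e^{i\phi}$, where $\phi$ has density $(1+\cos\phi)/2\pi$. Then $\mathbb EX_j=1$ and $\mathbb EX_j^m=0$ for $m\ge2$. So $\mathbb Ec_p(X)$ is the sum of the squarefree coefficients of $c_p$. It suffices to prove that $\mathbb Ec_p(X)<0$ for some $N$ and $p$.

**Step 3: a determinant.** For skew-symmetric matrices $M,F$ one has the standard identity $(\sum_B\operatorname{Pf}M_B\operatorname{Pf}F_B)^2=\det(1+MF^{\mathsf T})$. As $\operatorname{Pf}F_B=N^{-|B|/2}$, it gives
$$Z_X(w)^2=\det(1+wMF^{\mathsf T}),\qquad M_{ij}=X_iA_{ij}X_j .$$
Put $\ell_X=\frac12\operatorname{tr}MF^{\mathsf T}$ and $Y_X(w)=e^{-\ell_Xw}Z_X(w)$. Then $Y_X^2$ is the regularized determinant $\det_2(1+wMF^{\mathsf T})$.

The vectors $v_m=(N^{-1/2}e^{i\pi mj/N})_j$, with $m$ odd and $|m|<N$, form an orthonormal basis. They diagonalize $A$ and $F$, with eigenvalues $i\operatorname{sgn}(m)(1-|m|/N)$ and $iN^{-1}\cot(\pi m/2N)$ respectively. In particular, for the operator, Hilbert–Schmidt and trace norms,
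$$\|A\|\le1,\qquad\|F\|_2\le1,\qquad\|F\|_1=O(\log N).$$
At $X=\mathbf 1$ we get
$$Z_{\mathbf 1}(w)=\prod_{0<m<N,\ m\text{ odd}}(1+a_mw),\qquad a_m=\frac{1-m/N}N\cot\frac{\pi m}{2N}.$$
Here $0<a_m\le2/(\pi m)$, and $a_m\to2/(\pi m)$ for fixed $m$. Moreover $\ell_{\mathbf 1}=\sum a_m\asymp\log N$. Locally uniformly,
$$Y_{\mathbf 1}(w)\to Y_\infty(w)=\prod_{m>0\text{ odd}}\Big(1+\frac{2w}{\pi m}\Big)e^{-2w/\pi m}.$$
The only zero of $Y_\infty$ in $|w|\le4$ is a simple zero at $-\pi/2$.

**Step 4: concentration.** We have $\mathbb EM=A$ and $\sum_j|A_{ij}|=O(\log N)$. Changing one $X_j$ therefore changes $\ell_X$, and each $\langle v_m,Mv_{m'}\rangle$, by $O(N^{-1}\log N)$. By the bounded differences inequality [McD], all these quantities are within $N^{-1/4}$ of their means on an event $\Omega$ with
$$\mathbb P(\Omega^c)=O\big(N^2e^{-c\sqrt N/\log^2N}\big).$$

Let $\Pi$ project onto the span of the $v_m$ with $|m|\le N^{1/6}$. Then $\|F-\Pi F\|_2=O(N^{-1/12})$, and on $\Omega$ also $\|\Pi(M-A)\Pi\|=O(N^{-1/12})$. Since $\Pi$ commutes with $F$,
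$$\det\nolimits_2(1+wM\Pi F^{\mathsf T})=\det\nolimits_2(1+w\Pi M\Pi F^{\mathsf T}).$$
The function $\det_2(1+\cdot)$ is Lipschitz on Hilbert–Schmidt balls, with constants independent of the dimension [Si, Theorem 9.2]. Hence $Y_X^2=Y_{\mathbf 1}^2+O(N^{-1/12})$ on $\Omega$, for $|w|\le4$.

On the circle $|w|=4$, $Y_{\mathbf 1}$ is bounded away from zero. So there $Y_X=\pm Y_{\mathbf 1}+O(N^{-1/12})$ with a constant sign. The maximum principle and $Y_X(0)=Y_{\mathbf 1}(0)=1$ give
$$Y_X(w)=Y_{\mathbf 1}(w)+O(N^{-1/12})\qquad(|w|\le4,\text{ on }\Omega).$$

**Step 5: the sign of the coefficients.** We use Darboux's method. On $\Omega$, the function $Y_X$ has a single zero $-r_X$ in $|w|\le4$. It is simple, and $r_X=r+O(N^{-1/12})$ with $r=1/a_1\to\pi/2$.

Put $b=\tau r\ell_{\mathbf 1}$, a positive number of order $\log N$. Then
$$Z_X(-r_Xu)^\tau=(1-u)^\tau e^{-bu}H_X(u).$$
Here $H_X$ is holomorphic near $|u|\le2$. It converges there, uniformly on $\Omega$, to $H(u)=\big(Y_\infty(-\pi u/2)/(1-u)\big)^\tau$, and $H(1)>0$.

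Let $p$ be an integer in $[5b,5b+2]$. Deform Cauchy's integral for the coefficient of $u^p$ to the circle $|u|=2$ together with the two sides of the cut $[1,2]$. This gives
$$(-r_X)^pc_p(X)=-\frac{\sin\pi\tau}\pi\int_1^2(u-1)^\tau e^{-bu}H_X(u)\frac{du}{u^{p+1}}+O(e^{2b}2^{-p}).$$
Substituting $u=1+y/(p+b)$ shows that the integral equals
$$\Gamma(\tau+1)H(1)\,e^{-b}(p+b)^{-\tau-1}(1+o(1)).$$
By hypothesis $\sin\pi\tau\ne0$. The error term is then negligible, because $5\log2>3$. Also $r_X^p=r^p(1+o(1))$. Thus, uniformly on $\Omega$,
$$c_p(X)=(-1)^{p+1}\sin(\pi\tau)\,\varrho_{N,p}\,(1+o(1)),$$
where $\varrho_{N,p}$ is deterministic, positive, and at least a fixed negative power of $N$.

It remains to bound $c_p$ off $\Omega$. We always have $\|MF^{\mathsf T}\|\le4$ and $\|MF^{\mathsf T}\|_1=O(\log N)$. So on $|w|\le1/5$ the polynomial $Z_X$ has no zeros and $|Z_X|\le N^{O(1)}$. Cauchy's estimate gives $|c_p(X)|\le5^pN^{O(1)}=N^{O(1)}$. Hence $\Omega^c$ contributes $o(\varrho_{N,p})$ to the expectation.

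For large $N$, the real number $\mathbb Ec_p(X)$ therefore has the sign of $(-1)^{p+1}\sin\pi\tau$. It is negative for one of two consecutive values of $p$. ∎

*Proof of Theorem 2.* Take $S$ from Proposition 5.3 and put $n_0=|S|$. The measure $D^2|f_S^{(s)}|\,dz$ has an exponential moment, so polynomials are dense in its $L^2$ space. Approximating the indicator of the nonempty open set $\{f_S^{(s)}<0\}$, we find a real polynomial $P$ with $\int P^2D^2f_S^{(s)}dz<0$.

By Lemma 5.2, $\mathcal L_{n_0}[P^2D^2]<0$ for $\kappa=sk$ and all small $k>0$. Now apply Proposition 3.3(i). ∎

## 6. Positivity away from the walls: proof of Theorem 3

Jiang, Jing, Liu and Wang [JJLW] represent the Dunkl kernel through a Markov chain on $Wx$ derived from (2.2). We modify the jump rates so that they depend on position.

For a simple root $\alpha$ we have $\alpha(-wx)=\alpha(s_\alpha wx)$. So $y+Wx\subset C$ implies
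$$K:=y+\operatorname{conv}(Wx\cup-Wx)\subset C .$$
Since $\mathcal M$ is weakly closed, we may perturb $y$ and assume that $K$ lies in the interior of $C$.

Define a process $(Z_t,\xi_t)_{0\le t<1}$ as follows. Start with $Z_0=y$ and $\xi_0$ uniform on $Wx$. Let $\dot Z_t=\xi_t$. For each $\alpha>0$, let $\xi_t$ jump to $s_\alpha\xi_t$ at rate
$$k_\alpha\Big(\frac1{1-t}-\frac{\alpha(\xi_t)}{\alpha(Z_t)}\Big)=k_\alpha\,\frac{\alpha\big(Z_t-(1-t)\xi_t\big)}{(1-t)\,\alpha(Z_t)} .$$
Both $Z_t$ and $Z_t-(1-t)\xi_t$ lie in $K$. So the rates are nonnegative, and they are bounded on compact subintervals of $[0,1)$. The process is well defined, and $Z_1=\lim_{t\uparrow1}Z_t$ exists.

For an invariant polynomial $P$, put $U(r,\xi,z)=(E(r\xi,T)P)(z)$. This is a polynomial, and $U(0,\xi,z)=P(z)$. Invariance of $P$ gives $U(r,\xi,s_\alpha z)=U(r,s_\alpha\xi,z)$. Substituting $T$ for $\lambda$ in (2.2) therefore yields
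$$\partial_rU=\langle\xi,\nabla_zU\rangle+\sum_{\alpha>0}k_\alpha\Big(\frac1r-\frac{\alpha(\xi)}{\alpha(z)}\Big)\big(U(r,s_\alpha\xi,z)-U(r,\xi,z)\big).$$
Hence $U(1-t,\xi_t,Z_t)$ is a bounded martingale, and
$$\mathbb EP(Z_1)=\mathbb EU(1,\xi_0,y)=(J(x,T)P)(y).$$
By (2.3), the law of $Z_1$ is the required measure $\mu_{x,y}$. ∎

## 7. Proof of Corollary 4

(a) The conjecture of [RV1] asks for probability measures carried by the ball of radius $|x|+|y|$. It is shown there, by a scaling limit, that this implies (1.1) for the same multiplicities.

(b) Rectangular $\beta$-addition of $n\times m$ matrices is defined by (1.1) for $B_n$, with $k=\beta/2$ and $\kappa=\beta(m-n+1)/2-1/2$. For $m=n$ and $1<\beta\le1.016$ we have $0<\kappa\le0.008<k(1-k)/30$. Theorem 1 applies.

(c) Suppose such a kernel exists. Let $Y$ have law $\mathbb P'_0$, and let $X$ be its image under the kernel. For every Borel set $B$ and every $\lambda\in V$,
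$$\mathbb E[J'(Y_1,\lambda);X_1\in B]=\mathbb E[J(X_1,\lambda);X_1\in B].$$
The law of $X_1$ has full support in $C$, so we may take $B$ to be a small ball about $\mathbf 1$. By uniqueness of Laplace transforms,
$$\mathbb E[\nu_{X_1}\mid X_1\in B]=\mathbb E[\nu'_{Y_1}\mid X_1\in B]\in\mathcal M'.$$
Shrinking the ball gives $\nu_{\mathbf 1}\in\mathcal M'$. By Proposition 3.3(ii), this contradicts the negative values of $\mathcal L_n$ found in §4 and §5. ∎
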